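\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Glm}{\mathcal{G}_{\le m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{Minimax rates for finite mixtures by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality from which \citet{HK15} obtain the local
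minimax rate $n^{-1/(4(m-m_0)+2)}$ for mixtures with $m$ components near a mixture
with $m_0$ components. The proof interpolates a step function by the mixture kernel
itself, uses only Rolle's theorem, linear algebra and compactness, and works under
weaker assumptions.
\end{abstract}

\section{Introduction}

Let $\Theta\subset\R$ be compact. For $\theta\in\Theta$, let $f(\cdot,\theta)$ be a
probability density on $\R$ relative to a $\sigma$-finite measure $\lambda$, and let
$F(\cdot,\theta)$ be its distribution function. A probability measure $G$ on $\Theta$,
or \emph{mixing distribution}, defines the mixture
\[
 f(x,G)=\int f(x,\theta)\dd G(\theta),\qquad F(x,G)=\int F(x,\theta)\dd G(\theta).
\]
We write $\G_m$ and $\Glm$ for the sets of mixing distributions with exactly $m$ and
at most $m$ atoms. We compare the Wasserstein distance between mixing distributions,
\begin{equation}\label{defW}
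 W(G_1,G_2)=\int_\R\bigl|(G_1-G_2)(-\infty,t]\bigr|\dd t,
\end{equation}
with the Kolmogorov distance between the mixtures,
\[
 \Delta(G_1,G_2)=\|F(\cdot,G_1)-F(\cdot,G_2)\|_\infty .
\]
Convergence of weights and locations implies convergence for $W$, so $(\Glm,W)$ is
compact. Throughout, $1\le m_0\le m$ and
\[
 k=2(m-m_0)+1 .
\]

The main theorem of \citet[Theorem~3.2]{HK15} states that, for strongly identifiable
families, $W^k$ is at most a constant times $\Delta$ on a neighbourhood in $\Glm$ of
any $G_0\in\G_{m_0}$. It gives the upper half of their result that the local minimax
rate at $G_0$ is $n^{-1/(2k)}$.

Section~\ref{sec:lower} recalls, with a full proof, why no faster rate is possible.
Section~\ref{sec:upper}, which can be read independently, contains our contribution: a
new proof of the main theorem, given entirely in Section~\ref{sec:proof}.
Section~\ref{sec:class} checks its assumptions for location families.

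\section{No estimator is faster than $n^{-1/(4(m-m_0)+2)}$}
\label{sec:lower}

Following \citet{HK15}, we split one atom of $G_0$ in two ways that have the same first
$k-1$ moments. They prove local asymptotic normality for such perturbations. We do not
reprove that finer statement, because a two-point argument is enough for the rate, as in
\citet{WY} and \citet{WMN}. Here and below, derivatives of $f(x,\theta)$ and
$F(x,\theta)$ are taken in $\theta$.

\begin{thm}\label{lower}
Let $\theta_0$ be an atom of $G_0\in\G_{m_0}$, and let
$J=[\theta_0,\theta_0+\eta]\subset\Theta$ with $\eta>0$. Assume that each $f(x,\cdot)$
is $C^k$ on $J$ and that, with the convention $0/0=0$,
\begin{equation}\label{defM}
 M=\sup_{\theta,\theta'\in J}\E_{\theta'}
 \left|\frac{f^{(k)}(X,\theta)}{f(X,\theta_0)}\right|^2<\infty .
\end{equation}
Then there is $c>0$ such that, for $n$ large, every estimator $\widehat G_n$ based on
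$n$ independent observations satisfies
\[
 \sup_{\substack{G\in\G_m\\ W(G,G_0)\le kn^{-1/(2k)}}}\E_G\,W(\widehat G_n,G)
 \ \ge\ c\,n^{-1/(2k)} .
\]
\end{thm}

\begin{rem}
The lower bound of \citet{HK15} assumes that $\theta_0$ is interior to $\Theta$ and that
$f^{(k+1)}$ exists. It also assumes that the expectation in \eqref{defM} is continuous in
the parameters and finite for $\theta$ near $\theta_0$. These conditions imply ours for
small $\eta$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $\pi_0=G_0(\{\theta_0\})$, $w=2^{1-k}\pi_0$, $h=n^{-1/(2k)}$, and
$\theta_j=\theta_0+jh$ for $0\le j\le k$. Define
\[
 G_1=G_0-\pi_0\delta_{\theta_0}+w\sum_{j\text{ even}}\binom kj\delta_{\theta_j},\qquad
 G_2=G_0-\pi_0\delta_{\theta_0}+w\sum_{j\text{ odd}}\binom kj\delta_{\theta_j}.
\]
Each sum has $m-m_0+1$ terms and total mass $2^{k-1}$. So for $n$ large, $G_1$ and $G_2$
lie in $\G_m$, within distance $kh$ of $G_0$. Their distribution functions differ by $w$
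on $[\theta_0,\theta_1)$, whence $W(G_1,G_2)\ge wh$.

The function $u=f(\cdot,G_2)-f(\cdot,G_1)$ is a finite difference of order $k$:
\[
 u(x)=w\sum_{j=0}^k(-1)^{k-j}\binom kj f(x,\theta_j)
 =wh^k\int_{[0,1]^k}f^{(k)}\bigl(x,\theta_0+h(t_1+\dots+t_k)\bigr)\dd t .
\]
Jensen's inequality gives $\E_{\theta_j}|u(X)/f(X,\theta_0)|^2\le w^2M/n$ for every $j$.
Since $u(x)\neq0$ forces some $f(x,\theta_j)$ to be positive, $u$ vanishes
$\lambda$-almost everywhere on $\{f(\cdot,\theta_0)=0\}$. The case $j=0$ and the bound
$f(\cdot,G_1)\ge wf(\cdot,\theta_0)$ then give
$\int u^2/f(\cdot,G_1)\dd\lambda\le M/n$.

Let $\PP_i$ be the law of the sample under $G_i$. The density of $\PP_2$ relative to
$\PP_1$ has second moment at most $(1+M/n)^n\le\e^M$ under $\PP_1$. By Cauchy--Schwarz,
$\PP_2(A)^2\le\e^M\PP_1(A)$ for every event $A$, so either $\PP_2(A^c)\ge1/2$ or
$\PP_1(A)\ge\e^{-M}/4$. Take $A=\{W(\widehat G_n,G_1)\ge wh/2\}$. On $A^c$ we have
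$W(\widehat G_n,G_2)\ge wh/2$, and the theorem follows with $c=w\e^{-M}/8$.
\end{proof}

\section{The rate $n^{-1/(4(m-m_0)+2)}$ is attained}
\label{sec:upper}

The estimator is the minimum distance estimator of \citet{DK} and \citet{Chen}. Its
analysis comes down to bounding $W^k$ by $\Delta$, and the obstacle is that the
contributions of nearby atoms to $F(x,G_1)-F(x,G_2)$ may almost cancel.
\citet{HK15,HK18} arrange the atoms in a tree according to the speeds at which they
merge, and carry Taylor expansions up the tree by induction; \citet{MH} reuse this
construction. A second approach goes through moments. Working on Gaussian mixtures,
\citet{WY} bound $W$ in terms of moment differences by polynomial interpolation.
\citet{WMN} also compare moment differences with distances such as $\Delta$, for general
kernels and multivariate parameters; see the survey of \citet{NW}.

We keep one idea of \citet{WY}: the net mass to the left of a gap between atoms is found
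by interpolating a step function at the atoms. A smoothed step serves this purpose for
Gaussian mixtures in \citet{PRH}. Our change is to interpolate by combinations of the
functions $F(x,\cdot)$ in place of polynomials. The integral of such a combination against
$G_1-G_2$ is bounded directly by $\Delta$ times the size of the coefficients. Rolle's
theorem bounds these coefficients, however close the atoms are (Lemma~\ref{interp}).
Thus the cancellations never have to be analysed, and we need no tree, Taylor expansion,
moment comparison or divided difference.

The proof of the lemma adapts the classical fact that functions with a nonzero Wronskian
form a Chebyshev system on a short interval; see \citet{Polya} and \citet{KS} for this
theory. Chebyshev systems also appear, as a hypothesis, in the Wasserstein stability
bounds of \citet{ETTTT} for super-resolution.

\subsection{Smoothness and strong identifiability}

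We call a function on $\Theta$ of class $C^k$ if it is the restriction of a $C^k$
function on $\R$. We fix such an extension and denote it by the same letter. This covers
functions that are $C^k$ on a neighbourhood of $\Theta$. When $\Theta$ is an interval, it
is the usual notion, with one-sided derivatives at the endpoints.

\begin{defin}[\citealp{Chen,HK15}]\label{ident}
The family $\{F(\cdot,\theta)\}_{\theta\in\Theta}$ is \emph{$k$-strongly identifiable}
if, for all distinct $z_1,\dots,z_r\in\Theta$, the functions $x\mapsto F^{(p)}(x,z_j)$,
$0\le p\le k$, $1\le j\le r$, are linearly independent.
\end{defin}

\subsection{Main theorem and consequences}

For $G_0\in\G_{m_0}$, let $\eps_0(G_0)>0$ be the $W$-distance from $G_0$ to the compact
set $\G_{\le m_0-1}$, with $\eps_0(G_0)=\infty$ if $m_0=1$.

\begin{thm}\label{main}
Let $k=2(m-m_0)+1$. Assume that $F(x,\cdot)$ is $C^k$ for each $x$ and that the family
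is $k$-strongly identifiable. Let $\K$ be a closed subset of $\Glm$ whose elements all
have at least $m_0$ atoms. Then there is a constant $C$ such that
\begin{equation}\label{ineq}
 W(G_1,G_2)^k\le C\,\Delta(G_1,G_2)\qquad\text{for all }G_1,G_2\in\K .
\end{equation}
In particular, for $G_0\in\G_{m_0}$ and $0<\eps<\eps_0(G_0)$, taking for $\K$ the closed
ball of centre $G_0$ and radius $\eps$ gives
\begin{equation}\label{local}
 \inf_{\substack{G_1\ne G_2\text{ in }\Glm\\ W(G_1,G_0)\vee W(G_2,G_0)\le\eps}}
 \frac{\|F(\cdot,G_1)-F(\cdot,G_2)\|_\infty}{W(G_1,G_2)^{2m-2m_0+1}}>0 .
\end{equation}
\end{thm}

\begin{rem}
Theorem~3.2 of \citet{HK15} asserts \eqref{local} for some $\eps>0$. It assumes $2m$
derivatives, $2m$-strong identifiability, and a continuity condition on $F^{(2m)}$ that
is uniform in $x$. Since $k\le2m-1$, the first two assumptions imply ours for every
$m_0$. The third is not needed.
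\end{rem}

The choice $m_0=1$ and $\K=\Glm$ gives the global inequality at once.

\begin{cor}\label{global}
If each $F(x,\cdot)$ is $C^{2m-1}$ and the family is $(2m-1)$-strongly identifiable,
then $W^{2m-1}\le C\Delta$ on $\Glm\times\Glm$ for some constant $C$.
\end{cor}

\begin{cor}\label{rate}
Keep the assumptions of Theorem~\ref{main}, and let $G_0\in\G_{m_0}$ and
$0<\eps<\eps_0(G_0)$. Let $F_n$ be the empirical distribution function of $n$ independent
observations, and let $\widehat G_n\in\Glm$ be an estimator with
\[
 \|F(\cdot,\widehat G_n)-F_n\|_\infty\le\inf_{G\in\Glm}\|F(\cdot,G)-F_n\|_\infty+1/n .
\]
Then
\[
 \sup_{\substack{G_1\in\Glm\\ W(G_1,G_0)\le\eps}}\E_{G_1}W(\widehat G_n,G_1)
 =O\bigl(n^{-1/(4(m-m_0)+2)}\bigr).
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{rate}]
Fix $\eps'$ with $\eps<\eps'<\eps_0(G_0)$, so that \eqref{ineq} holds on the closed ball
of radius $\eps'$. Consider the compact set of pairs in $\Glm$ with $W(G_1,G_0)\le\eps$
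and $W(G_2,G_0)\ge\eps'$. There $\Delta$ is positive by identifiability, and lower
semicontinuous as a supremum of continuous functions, so it is bounded away from zero.
As $W$ is bounded, we may enlarge $C$ so that \eqref{ineq} holds for every $G_2\in\Glm$
whenever $W(G_1,G_0)\le\eps$.

We finish as in \citet{Chen}. The choice of $\widehat G_n$ gives
$\Delta(\widehat G_n,G_1)\le2\|F_n-F(\cdot,G_1)\|_\infty+1/n$. The
Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart} states that
\[
 \PP_{G_1}\bigl(\|F_n-F(\cdot,G_1)\|_\infty>t\bigr)\le2\e^{-2nt^2}\qquad(t>0).
\]
Integrating in $t$ gives $\E_{G_1}\Delta(\widehat G_n,G_1)\le4/\sqrt n$. By \eqref{ineq}
and Jensen's inequality, $\E_{G_1}W(\widehat G_n,G_1)\le(4C/\sqrt n)^{1/k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{sec:proof}

\subsubsection{Interpolating by the kernel}

For $g\in C^k(\R)$, set $|g|_k=\max_{0\le p\le k}\sup_\R|g^{(p)}|$.

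\begin{lem}\label{interp}
Under the assumptions of Theorem~\ref{main}, let $z_1,\dots,z_r\in\Theta$ be distinct
and put $N=r(k+1)$. There are points $x_1,\dots,x_N$, disjoint open intervals
$I_j\ni z_j$ and a constant $B$ with the following property. If
$S\subset I_1\cup\dots\cup I_r$ has at most $k+1$ points in each $I_j$, then for every
$g\in C^k(\R)$ there is $c\in\R^N$ such that
\[
 g=\sum_{i=1}^Nc_iF(x_i,\cdot)\ \text{ on }S,\qquad \sum_{i=1}^N|c_i|\le B\,|g|_k .
\]
\end{lem}

\begin{proof}
By strong identifiability, the vectors $(F^{(p)}(x,z_j))_{0\le p\le k,\,1\le j\le r}$
span $\R^N$ as $x$ varies. Choose $x_1,\dots,x_N$ that give a basis, and write
$v_c=\sum_ic_iF(x_i,\cdot)$. The $N\times N$ matrix $(F^{(p)}(x_i,\xi_{p,j}))$, with rows
$(p,j)$ and columns $i$, depends continuously on the $N$ points $\xi_{p,j}$. It is
invertible when $\xi_{p,j}=z_j$ for all $p,j$, so it has a bounded inverse nearby. That
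is, there are disjoint open intervals $I_j\ni z_j$ and a constant $B$ such that
\begin{equation}\label{inverse}
 \sum_i|c_i|\le B\max_{p,j}\bigl|v_c^{(p)}(\xi_{p,j})\bigr|
 \qquad\text{for all $c\in\R^N$ and all choices of $\xi_{p,j}\in I_j$.}
\end{equation}

Add points to $S$ until it has exactly $k+1$ in each $I_j$. Suppose that $v_c=g$ on $S$.
Then $v_c-g$ has $k+1$ distinct zeros in $I_j$. By Rolle's theorem, for each
$0\le p\le k$ there is $\xi_{p,j}\in I_j$ with
$v_c^{(p)}(\xi_{p,j})=g^{(p)}(\xi_{p,j})$. Hence \eqref{inverse} gives
$\sum_i|c_i|\le B|g|_k$.

For $g=0$, this bound shows that the linear map $c\mapsto v_c|_S$ is injective. Since $S$
has $N$ points, the map is also onto, so the required $c$ exists for every $g$.
\end{proof}

\subsubsection{Counting the atoms}

Suppose that \eqref{ineq} fails for every $C$. Then there are $G_{1,n},G_{2,n}\in\K$ with
\begin{equation}\label{contra}
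 W(G_{1,n},G_{2,n})^k>n\,\Delta_n,\qquad\text{where }\Delta_n=\Delta(G_{1,n},G_{2,n}).
\end{equation}
Describe each of these measures by $m$ locations in $\Theta$ and $m$ weights, allowing
zero weights. Pass to a subsequence along which all locations and weights converge.
The limit of $G_{1,n}$ belongs to $\K$, so its $m$ limiting locations take at least $m_0$
distinct values. No value is therefore taken more than $m-m_0+1$ times. The same holds
for $G_{2,n}$.

Apply Lemma~\ref{interp} to the distinct values $z_1,\dots,z_r$ of all $2m$ limiting
locations. Let $S_n$ be the set of locations of $G_{1,n}$ and $G_{2,n}$. For $n$ large,
each location lies in the interval $I_j$ that contains its limit. Thus
$S_n\subset I_1\cup\dots\cup I_r$, with at most $2(m-m_0+1)=k+1$ points in each $I_j$.

\subsubsection{End of the proof}

Fix a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$,
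and put $L=1\vee\operatorname{diam}\Theta$. Let $a$ and $a+h$ be consecutive points of
$S_n$, with $h>0$, and set
\[
 D=(G_{1,n}-G_{2,n})(-\infty,a],\qquad g(\theta)=\psi\bigl((\theta-a)/h\bigr).
\]
On $S_n$, the function $g$ equals the indicator of $(-\infty,a]$. Moreover
$|g|_k\le(L/h)^k|\psi|_k$. With the coefficients $c$ given by Lemma~\ref{interp},
\[
 |D|=\Bigl|\int g\dd(G_{1,n}-G_{2,n})\Bigr|
 =\Bigl|\sum_ic_i\bigl(F(x_i,G_{1,n})-F(x_i,G_{2,n})\bigr)\Bigr|\le B\,|g|_k\,\Delta_n .
\]
Since $|D|\le1$, it follows that
\begin{equation}\label{gap}
 (|D|h)^k\le|D|h^k\le BL^k|\psi|_k\,\Delta_n .
\end{equation}
By \eqref{defW}, $W(G_{1,n},G_{2,n})$ is the sum of the terms $|D|h$ over the gaps of
$S_n$, and there are fewer than $2m$ gaps. Therefore
\[
 W(G_{1,n},G_{2,n})^k\le(2mL)^kB\,|\psi|_k\,\Delta_n .
\]
The constant does not depend on $n$, which contradicts \eqref{contra}. \qed

\begin{rem}
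The same proof gives \eqref{ineq} for the Wasserstein distance $W_k\ge W$ of order $k$,
which is the loss used in \citet{HK18}. Indeed, under the quantile coupling of $G_{1,n}$
and $G_{2,n}$, a given gap lies between the two coupled points with probability $|D|$.
The distance between these points is the total length of the gaps between them. By
convexity, $W_k^k\le(2m)^{k-1}\sum|D|h^k$, and \eqref{gap} bounds each term.
\end{rem}

\section{Location families satisfy the assumptions}
\label{sec:class}

The following criterion goes back to \citet[Theorem~3]{Chen} for order two, and
\citet{HK15} state a version for every order. We include the standard Fourier argument.

\begin{thm}
Let $\Phi$ be a distribution function of class $C^k$ on $\R$. Then the family
$F(x,\theta)=\Phi(x-\theta)$ satisfies the assumptions of Theorem~\ref{main}.
\end{thm}

\begin{proof}
Smoothness is clear. Suppose that $\sum_{p,j}\alpha_{p,j}F^{(p)}(x,z_j)=0$ for all $x$,
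with distinct $z_j$. Differentiate in $x$ and take Fourier transforms, both in the sense
of tempered distributions. With $\varphi$ the characteristic function of $\Phi$, we get
\[
 \varphi(t)\sum_{p,j}\alpha_{p,j}(\mathrm{i}t)^p\e^{\mathrm{i}tz_j}=0\qquad(t\in\R).
\]
Since $\varphi$ has no zero near the origin, the sum vanishes there, and hence everywhere
by analyticity. The functions $t^p\e^{\mathrm{i}tz_j}$ are linearly independent, so all
$\alpha_{p,j}$ are zero.
\end{proof}

\end{document}
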